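\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}

\title{$q$-rationals, closures and total positivity: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-rationals, $q$-continued fractions, total positivity, closures, Farey graph.}

\begin{abstract}
We give a short self-contained proof of the two main properties of the
$q$-rationals of Morier-Genoud and Ovsienko: the interpretation of their
coefficients as numbers of closures of a graph, and total positivity.
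The defining continued fraction is read as a word in two matrices.
Total positivity then follows by erasing the common beginning of two words
and looking at the next letter.
The same words yield the negative continued fraction and the weighted Farey rule.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Morier-Genoud and Ovsienko~\cite{MO} extended the $q$-integers
$[a]_q=1+q+\cdots+q^{a-1}$ to rational numbers.
They attach to a rational~$x$ a reduced quotient of polynomials
$[x]_q=\Rc_x/\Sc_x$, for instance
$$
\left[\frac52\right]_q=\frac{1+2q+q^2+q^3}{1+q},
\qquad\qquad
\left[\frac53\right]_q=\frac{1+q+2q^2+q^3}{1+q+q^2}.
$$
Their paper has two main results.

\begin{enumerate}
\item[{\bf A}]
{\it Enumeration} \cite[Theorem~4]{MO}.
The polynomials $\Rc_x$ and $\Sc_x$ are the generating functions
of the closures of two oriented paths.

\item[{\bf B}]
{\it Total positivity} \cite[Theorem~2]{MO}.
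If $x>y$, then $\Rc_x\Sc_y-\Sc_x\Rc_y$ has positive coefficients.
\end{enumerate}

The purpose of this note is to derive both directly from the definition.
The entire argument is in Section~\ref{WordSec}.
It assumes only the existence and uniqueness of ordinary continued fraction expansions.

In~\cite{MO}, Property~{\bf A} is proved by an induction with three cases.
The induction rests on a weighted Farey rule, which in turn rests on negative continued fractions.
Transfer matrices have since given shorter ways to count closures;
see~\cite{KO,MPS,AL,Pro}, and~\cite{Ger} for a version with lattice paths.
The closest to this note are the papers of Aval and Labb\'e~\cite{AL} and of Propp~\cite{Pro}.
Our two matrices, and the count on a path with one extra vertex, can be found there.
To connect this count with $q$-rationals, Aval and Labb\'e quote the matrix formula of~\cite{MO},
while Propp uses a complementation bijection and the known formulas for $[x+1]_q$ and~$[1/x]_q$.
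Here the connection, including reduction to lowest terms, is read off the definition.
For Property~{\bf A}, this is the only saving we claim over these papers.

The main simplification concerns Property~{\bf B}.
The proof in~\cite{MO}, to which the survey~\cite{MOs} also refers,
constructs a triangulated polygon containing both rationals and performs surgery on its quiddity sequence.
This reduces the statement to the positivity of numerators, which is proved separately.
The property has been extended to higher continued fractions in~\cite{BOSZ},
and to left $q$-rationals in~\cite{JPT}.
The latter paper works with the action of the modular group on $q$-rationals (see~\cite{LM}).
The proof below needs no polygon, no group action and no auxiliary $q$-rational.
The classical way to compare two rationals, by their Stern--Brocot words~\cite[\S4.5]{GKP},
reduces it to the case $x\geq1\geq y$.
In that case $\Rc_x\geq\Sc_x$ and $\Sc_y\geq\Rc_y$ coefficient by coefficient,
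and it remains to multiply these two inequalities.
We are not aware of this argument in the literature.

With little extra work we also recover the following results of~\cite{MO}.

\begin{enumerate}
\item[(a)]
The polynomial in~{\bf B} is a power of~$q$ times the numerator of a $q$-rational
(Section~\ref{CountSec}).
\item[(b)]
The regular and negative $q$-continued fractions agree (Section~\ref{NegSec}).
\item[(c)]
The $q$-rationals obey the weighted Farey rule (Section~\ref{FareySec}).
\end{enumerate}
All four theorems of~\cite{MO} are thus proved.

\section{$q$-rationals and their two main properties}

In this section we recall the definition and state the two theorems.

\subsection{The definition}
A rational $x>0$ has a unique continued fraction expansion of even length
$x=[a_1,\ldots,a_{2m}]$, with $a_1\geq0$ and $a_2,\ldots,a_{2m}\geq1$.
One has $x>1$ exactly when $a_1\geq1$.

\begin{defn}[\cite{MO}]
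The {\it $q$-deformation} of~$x$ is
\begin{equation}
\label{DefEq}
[x]_q:=
[a_1]_q+\cfrac{q^{a_1}}{[a_2]_{q^{-1}}
+\cfrac{q^{-a_2}}{[a_3]_q
+\cfrac{q^{a_3}}{\ddots
+\cfrac{q^{a_{2m-1}}}{[a_{2m}]_{q^{-1}}}}}}\,.
\end{equation}
We write $[x]_q=\Rc_x/\Sc_x$, where $\Rc_x$ and $\Sc_x$ are coprime in~$\Z[q]$
and have positive leading coefficients.
\end{defn}

Formula~\eqref{DefEq} is stated in~\cite{MO} for $x>1$.
Allowing $a_1=0$, with $[0]_q=0$, makes the inductions shorter.

\subsection{Closures}
A {\it closure} of an oriented graph~$\G$ is a set~$C$ of vertices such that
$i\in C$ and $i\to j$ imply $j\in C$. Put
$$
Z(\G):=\sum_{C\text{ closure of }\G}q^{|C|}.
$$
Let $x=[a_1,\ldots,a_{2m}]>1$ and $N=a_1+\cdots+a_{2m}-1$.
The graph~$\G_x$ is the path with vertices $1,\ldots,N$ whose edges
form consecutive blocks of lengths
$$
a_1-1,\quad a_2,\quad\ldots,\quad a_{2m-1},\quad a_{2m}-1,
$$
pointing alternately left and right, starting with left.
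The graph~$\G'_x$, which may be empty, is obtained by deleting the vertices $1,\ldots,a_1$.

\begin{thm}[{\cite[Theorem~4]{MO}}]
\label{EnumThm}
For every rational $x>1$, one has $\Rc_x=Z(\G_x)$ and $\Sc_x=Z(\G'_x)$.
\end{thm}

In particular, $\Rc_x$ and $\Sc_x$ are monic, of degrees $N$ and $N-a_1$, with constant term~$1$.
The proof is in Section~\ref{EnumProof}.

\subsection{Total positivity}
We say that a polynomial has {\it positive coefficients} if it is non-zero
and belongs to $\Z_{\geq0}[q]$.

\begin{thm}[{\cite[Theorem~2]{MO}}]
\label{PosThm}
For all rationals $x>y>0$, the polynomial
$$
\cX_{x,y}:=\Rc_x\Sc_y-\Sc_x\Rc_y
$$
has positive coefficients.
\end{thm}

The proof is in Section~\ref{PosProof}.
We will see in Section~\ref{CountSec} that, moreover, no coefficient vanishes
between the lowest and the highest term.

\begin{ex}
\label{FirstEx}
For $\frac52=[2,2]$, the graph $\G_{5/2}$ is $1\leftarrow2\rightarrow3$.
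Its closures $\emptyset$, $\{1\}$, $\{3\}$, $\{1,3\}$, $\{1,2,3\}$ give $1+2q+q^2+q^3$.
The graph $\G'_{5/2}$ is a point and gives $1+q$.
For the two $q$-rationals of the introduction,
$$
\cX_{\frac52,\frac53}=q+q^2+q^3+q^4+q^5.
$$
\end{ex}

\section{Continued fractions as words}\label{WordSec}

In this section we rewrite~\eqref{DefEq} as a word in two letters,
and deduce Theorems~\ref{EnumThm} and~\ref{PosThm}.

\subsection{The word of a rational}
Consider the matrices
$$
A=\begin{pmatrix}q&1\\0&1\end{pmatrix},
\qquad
B=\begin{pmatrix}q&0\\q&1\end{pmatrix},
$$
both of determinant~$q$.
They act on column vectors, which we write as pairs, by
\begin{equation}
\label{ABEq}
A(P,Q)=(qP+Q,\;Q),
\qquad\qquad
B(P,Q)=(qP,\;qP+Q).
\end{equation}
To $x=[a_1,\ldots,a_{2m}]$ we attach the word
$$
W_x:=A^{a_1}B^{a_2}\cdots A^{a_{2m-1}}B^{a_{2m}-1},
$$
and we use the same symbol for the product of matrices.
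Every word in $A,B$ is $W_x$ for exactly one $x>0$:
to find the~$a_i$, append a letter~$B$ and cut the result into blocks.
The empty word is~$W_1$.

\begin{prop}
\label{WordProp}
For every rational $x>0$,

(i) $(\Rc_x,\Sc_x)=W_x(1,1)$;

(ii) $AW_x=W_{x+1}$ and $BW_x=W_{x/(x+1)}$.
\end{prop}

\begin{proof}
On the quotient $t=P/Q$, the matrices act by
$A(t)=1+qt$ and $1/B(t)=1+q^{-1}/t$. Iterating,
\begin{equation}
\label{IterEq}
A^a(t)=[a]_q+q^at,
\qquad\qquad
B^a(t)=\frac1{[a]_{q^{-1}}+q^{-a}/t},
\end{equation}
and in particular $B^{a-1}(1)=1/[a]_{q^{-1}}$.
Thus~\eqref{DefEq} says precisely that $[x]_q=W_x(1)$.
At $q=1$, this shows that every word sends~$1$ to its own rational, and (ii) follows.

Let $(P,Q)=W_x(1,1)$, so that $P/Q=[x]_q$.
By~\eqref{ABEq}, $P$ and~$Q$ have positive coefficients and $Q(0)=1$.
Multiplying by the adjugate of~$W_x$, we see that a common divisor of $P$ and~$Q$
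divides $\det W_x$, which is a power of~$q$.
Since $Q(0)=1$, this divisor is~$\pm1$. Hence~(i).
\end{proof}

Part~(i) is a form of the matrix formula of~\cite[Section~4]{MO}; see also~\cite{AL}.
At $q=1$, the recursion~\eqref{ABEq} is that of the Calkin--Wilf tree~\cite{CW}.

\subsection{Proof of Theorem~\ref{EnumThm}}\label{EnumProof}
For $x>0$, let $N$ be the length of~$W_x$, and let $\Hc_x$ be the path with vertices $0,1,\ldots,N$
whose $i$-th edge points left if the $i$-th letter of~$W_x$ is~$A$, and right if it is~$B$.
Give a closure~$C$ of~$\Hc_x$ the weight $q^{|C\setminus\{0\}|}$.
As in~\cite{AL,Pro}, we first show that
\begin{equation}
\label{RootEq}
\Rc_x=\sum_{C\ni0}q^{|C\setminus\{0\}|},
\qquad\qquad
\Sc_x=\sum_{C\not\ni0}q^{|C|}.
\end{equation}

Call the two sums $P$ and~$Q$. For the empty word, $(P,Q)=(1,1)$.
Adding a letter on the left adds a new vertex~$0$ and turns the old one into the vertex~$1$.
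The old closures containing that vertex now weigh $qP$ in total, and the others still weigh~$Q$.
The edge $0\leftarrow1$ forbids only ``$1\in C$, $0\notin C$'', so the new sums are $(qP+Q,\,Q)$.
The edge $0\to1$ forbids only ``$0\in C$, $1\notin C$'', so they are $(qP,\,qP+Q)$.
This is~\eqref{ABEq}, and Proposition~\ref{WordProp}(i) gives~\eqref{RootEq}.

If $x>1$, then $\Hc_x$ is $\G_x$ with the edge $0\leftarrow1$ attached.
A closure containing~$0$ is therefore $\{0\}$ together with any closure of~$\G_x$.
A closure avoiding~$0$ avoids the whole chain $0\leftarrow1\leftarrow\cdots\leftarrow a_1$.
The next edge, if there is one, points right and imposes no condition,
so these are exactly the closures of~$\G'_x$.
Theorem~\ref{EnumThm} follows.
\qed

\subsection{Proof of Theorem~\ref{PosThm}}\label{PosProof}
The polynomial $\cX_{x,y}$ is the determinant of the vectors $W_x(1,1)$ and $W_y(1,1)$.
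It is non-zero, since its value at $q=1$ is $\Sc_x(1)\Sc_y(1)(x-y)$.

If $W_x$ and $W_y$ begin with the same letter, erase it.
This divides the determinant by~$q$.
It also preserves the inequality $x>y$, because the maps $t\mapsto t+1$ and $t\mapsto t/(t+1)$
of Proposition~\ref{WordProp}(ii) are increasing.
We may therefore assume that the two words have no common first letter.

Words beginning with~$A$ represent rationals greater than~$1$,
and words beginning with~$B$ rationals less than~$1$.
So $W_x$ is empty or begins with~$A$, and $W_y$ is empty or begins with~$B$.
By~\eqref{ABEq}, both $\Rc_x-\Sc_x$ and $\Sc_y-\Rc_y$ then belong to $\Z_{\geq0}[q]$, and so does
$$
\cX_{x,y}=(\Rc_x-\Sc_x)\,\Sc_y+\Sc_x\,(\Sc_y-\Rc_y).
$$
Theorem~\ref{PosThm} follows.
\qed

\begin{rem}
\label{EndRem}
With the conventions $(\Rc_\infty,\Sc_\infty)=(1,0)$ and $(\Rc_0,\Sc_0)=(0,1)$,
the theorem also holds for $x=\infty$ and for $y=0$, since $\cX_{\infty,y}=\Sc_y$ and $\cX_{x,0}=\Rc_x$.
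Negative rationals are deformed by means of the rule $[x+1]_q=q[x]_q+1$, that is,
by the pair of Laurent polynomials $(\Rc_x,\Sc_x)=A^{-n}(\Rc_{x+n},\Sc_{x+n})$ with $n$ large.
Then $\cX_{x,y}=q^{-n}\cX_{x+n,y+n}$, so positivity holds for all $x>y$.
\end{rem}

\section{What the polynomial $\cX_{x,y}$ counts}\label{CountSec}

The original proof of total positivity shows a little more than its statement:
$\cX_{x,y}$ is a power of~$q$ times the numerator of a $q$-rational \cite[Section~4.7]{MO}.
In this section we obtain this refinement from the same words.

\begin{prop}
\label{XProp}
For $x>y>0$, one has $\cX_{x,y}=q^cZ(\G)$ for an integer $c\geq0$ and a possibly empty oriented path~$\G$.
Consequently, $q^{-c}\cX_{x,y}$ is the numerator of a $q$-rational,
and all its coefficients, from the constant term to the leading one, are strictly positive.
\end{prop}

\begin{proof}
Let $U$ be the longest common beginning of $W_x$ and~$W_y$, and let $k$ be its length.
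By Section~\ref{PosProof} there are three possibilities, and~\eqref{ABEq} gives the determinant in each:
$$
\begin{array}{l|l|l}
W_x&W_y&q^{-k}\cX_{x,y}\\[2pt]
\hline
UAW_u&U&q\Rc_u\\[2pt]
U&UBW_v&\Sc_v\\[2pt]
UAW_u&UBW_v&(q\Rc_u+\Sc_u)(q\Rc_v+\Sc_v)-\Sc_u\cdot q\Rc_v
\end{array}
$$
We interpret the last column using~\eqref{RootEq}, now with the weight $q^{|C|}$.

The first entry counts the closures of~$\Hc_u$ containing~$0$.
These consist of the initial segment of vertices reachable from~$0$
and of any closure of the remaining path~$\G$.
The second entry counts the closures of~$\Hc_v$ avoiding~$0$.
These are the closures of the path~$\G$ left after deleting all vertices from which $0$ is reachable.
The third entry counts the pairs of closures of $\Hc_u$ and~$\Hc_v$,
except those containing the vertex~$0$ of~$\Hc_v$ but not that of~$\Hc_u$.
These are the closures of the path~$\G$ obtained by drawing an arrow from the former vertex to the latter.

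Every non-empty oriented path is $\G_z$ for some $z>1$, so that $Z(\G)=\Rc_z$;
the empty path gives $\Rc_1=1$.
Finally, a non-empty closure~$C$ of a path has a vertex receiving no arrow from~$C$,
and removing this vertex leaves a closure. Closures of all sizes therefore exist.
\end{proof}

\begin{ex}
One has $W_{5/2}=AAB$ and $W_{5/3}=ABA$, so that $U=A$, $W_u=B$ and $W_v=A$.
The path~$\G$ is $\circ\to\circ\to\circ\to\circ$.
Thus $\cX_{\frac52,\frac53}=q\,[5]_q$, as in Example~\ref{FirstEx}.
\end{ex}

\section{Negative continued fractions and the Farey graph}

In this section we deduce the other two theorems of~\cite{MO} from Proposition~\ref{WordProp}.
Neither was used above.

\subsection{Negative continued fractions}\label{NegSec}
Every rational $x>1$ can be written as
$x=\llbracket c_1,\ldots,c_k\rrbracket=c_1-1/\llbracket c_2,\ldots,c_k\rrbracket$, with all $c_i\geq2$.

\begin{thm}[{\cite[Theorem~1]{MO}}]
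One has
$$
[x]_q=[c_1]_q-\cfrac{q^{c_1-1}}{[c_2]_q-\cfrac{q^{c_2-1}}{\ddots-\cfrac{q^{c_{k-1}-1}}{[c_k]_q}}}\,.
$$
\end{thm}

\begin{proof}
The deformation of an integer~$c\geq2$ is $A^{c-1}(1)$, which is the $q$-integer $[c]_q$.
Next, $B(t)=1-1/A(t)$.
Taking $t=[y-1]_q$ for a rational $y>1$, we get $[1-1/y]_q=1-1/[y]_q$.
Applying $A^{c-1}$ and using~\eqref{IterEq},
$$
\left[c-\frac1y\right]_q=[c]_q-\frac{q^{c-1}}{[y]_q}.
$$
Since $\llbracket c_2,\ldots,c_k\rrbracket>1$, the theorem follows by induction on~$k$.
\end{proof}

\subsection{The weighted Farey rule}\label{FareySec}
Write $\frac rs\oplus\frac{r'}{s'}=\frac{r+r'}{s+s'}$ for reduced fractions.
The Farey triangles $(y,z,x)$ with $0\leq y<z<x\leq\infty$ are obtained from $(0,1,\infty)$
by passing repeatedly from $(y,z,x)$ to its left child $(y,\,y\oplus z,\,z)$
or to its right child $(z,\,z\oplus x,\,x)$.

In~\cite{MO}, the sides $yz$, $zx$, $yx$ of a triangle carry weights $1$, $q^\ell$, $q^{\ell-1}$,
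with $\ell=0$ for $(0,1,\infty)$.
In other words, the left child of a triangle with exponent~$\ell$ has exponent~$1$,
and the right child has exponent~$\ell+1$.
The weighted triangulations $\mathbb{T}^q_{r/s}$ of~\cite{MO} are unions of such triangles.
Put $V_x=(\Rc_x,\Sc_x)$, with $V_0$ and $V_\infty$ as in Remark~\ref{EndRem}.

\begin{thm}[{\cite[Theorem~3]{MO}}]
In every triangle $(y,z,x)$ with exponent~$\ell$, one has
$V_z=V_y+q^\ell\,V_x$.
\end{thm}

\begin{proof}
The vector $V_z$ is the sum of the columns of~$W_z$.
It therefore suffices to show that these columns are $W_z=(q^\ell V_x\mid V_y)$.
This is true for $(0,1,\infty)$. If it is true for $(y,z,x)$, then
$$
W_zB=(qV_z\mid V_y),
\qquad\qquad
W_zA=(q^{\ell+1}V_x\mid V_z).
$$
At $q=1$ all words have determinant~$1$, so each $V_{r/s}$ becomes the reduced pair $(r,s)$.
Adding the columns at $q=1$, we see that $W_zB$ and $W_zA$ are the words of $y\oplus z$ and $z\oplus x$.
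The claim thus holds for both children.
\end{proof}

\section{Closing remarks}

{\bf Comparison with the modular group.}
Theorem~\ref{PosThm} can also be obtained by moving $x$ to~$\infty$ with an element of $\mathrm{PSL}(2,\Z)$,
which turns $\cX_{x,y}$ into a denominator, up to a factor~$\pm q^c$.
That route requires the equivariance of $q$-rationals~\cite{LM},
control of this factor, and the positivity of denominators.
Section~\ref{PosProof} uses only the recursion~\eqref{ABEq},
which one would need in some form for the last of these three inputs alone.

\medskip
{\bf Several parameters.}
Replace $q$ by an independent variable~$q_i$ in the $i$-th letter of every word.
The vector $W_x(1,1)$ then counts closures as in~\eqref{RootEq}, with weight~$q_i$ on the vertex~$i\geq1$.
Erasing a common beginning of length~$k$ divides the determinant by $q_1\cdots q_k$,
and the rest of Section~\ref{PosProof} is unchanged.
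Total positivity therefore holds for these polynomials in several variables as well.

\end{document}
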